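# Young's law and regularity up to the wall for the Alt–Phillips problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers of the Alt–Phillips functional with exponent $\gamma\in(-2,2)$ in a $C^{1,\delta}$ container, with the wall energy that scales like the bulk. For every exponent, we show that a flat free boundary is a $C^{1,\alpha}$ hypersurface with boundary and meets the wall at Young's angle. For negative exponents and every angle, this describes the contact set outside a closed set of dimension at most $d-3$. The same holds for $0<\gamma<1$ in an explicit range of angles, and the bound improves to $d-5$ for small $|\gamma|$. For $\gamma>2/3$ we show that Young's law can fail along the whole wall.

## 1. Introduction

The Alt–Phillips problem concerns the non-negative minimizers of
$$\int |\nabla u|^2+u^\gamma\mathbb 1_{\{u>0\}}\,dx,\qquad \gamma\in(-2,2).$$
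It contains the one-phase Bernoulli problem ($\gamma=0$, see [AC]) and the obstacle problem ($\gamma=1$). Positive exponents describe dead cores in catalysis and were studied in [P, AP, DS1]. Negative exponents were studied by De Silva and Savin [DS2], who also showed that the rescaled functional converges to the perimeter as $\gamma\to-2$ [DS3]. In the interior, flat free boundaries are smooth [AP, DS1, DS2, RR, CT], and for $\gamma<1$ the singular set has dimension at most $d-3$.

When the solution lives in a container, the free boundary may reach the wall. For the perimeter, this is the capillarity problem, where Young's law gives the contact angle (see [DM], and [M] for phase fields). For $\gamma=0$, Dirichlet walls were treated in [CS] and Neumann walls in [R]. Ferreri, Tortone and Velichkov [FTV] proved Young's law and partial regularity for $\gamma=0$ with a capillarity term. We know of no corresponding result for $\gamma\neq0$, where the equation is singular along the free boundary. This paper provides one.

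### 1.1. The free boundary problem

We normalize the potential to be $(bu)^\gamma$ and set
$$s=\frac{2\gamma}{2-\gamma}\in(-1,\infty),\qquad b=1+\frac s2,\qquad u=\frac{v^b}{b}.$$
Let $D\subset\mathbb R^d$, $d\ge2$, be the container and $N$ its inner unit normal. In terms of $v$, the problem is
$$\Delta v=\frac s2\,\frac{1-|\nabla v|^2}{v}\ \text{ in } D\cap\{v>0\},\qquad \partial_Nv=\beta\ \text{ on }\partial D\cap\{v>0\},\tag{1.1}$$
together with the condition on the free boundary imposed by minimality. If $D=\{x_d>0\}$ and $\beta$ is constant, the model solutions are the *half-plane solutions*
$$(x\cdot e)^+,\qquad |e|=1,\quad e\cdot e_d=\beta .$$
Their positivity set is a wedge of opening $\theta=\arccos(-\beta)$.

### 1.2. Variational formulation

For $v\ge0$ with $v^b\in H^1(D\cap U)$, we define
$$J(v,U)=\int_{D\cap U}v^s\big(|\nabla v|^2+1\big)\,dx+\frac{2}{1+s}\int_{\partial D\cap U}\beta\, v^{1+s}\,d\mathcal H^{d-1}.$$
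Throughout, $v^s$ is taken to be $0$ where $v=0$. In terms of $u$, the bulk integrand is $|\nabla u|^2+(bu)^\gamma$, and the wall integrand is a multiple of $\beta u^q$ with
$$q=1+\gamma/2\in(0,2).$$
This is the only power for which both terms scale alike under $v\mapsto v(r\,\cdot)/r$.

We say that $v$ is a *minimizer* in $U$ if $J(v,U)<\infty$ and $J(v,U)\le J(w,U)$ whenever $w=v$ outside a compact subset of $U$. This compact set may meet the wall.

### 1.3. Notation and assumptions

We assume that, for some $\delta\in(0,1)$:

- (H1) $\partial D$ is of class $C^{1,\delta}$;
- (H2) $\beta\in C^{0,\delta}(\partial D)$ and $|\beta|\le\bar\beta<1$.

The *free boundary* $\Gamma(v)$ is the boundary of $\{v>0\}$ relative to $\overline D$. The *contact set* is $\Gamma'(v)=\Gamma(v)\cap\partial D$.

For $\theta=\arccos(-\beta)$, let $\Lambda$ be the first positive eigenvalue of
$$-(\sin^s\!\vartheta\,\Phi')'=\Lambda\sin^s\!\vartheta\,\Phi\ \text{ in }(0,\theta),\qquad \sin^s\!\vartheta\,\Phi'=0\ \text{ at }0\text{ and }\theta.\tag{1.2}$$
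Let $\lambda(s,\beta)$ be the positive root of $\lambda(\lambda+s)=\Lambda$. It is continuous in $(s,\beta)$, and $\lambda(0,\beta)=\pi/\theta$. Lemma 7.1 shows that $\lambda>1$.

### 1.4. Regularity of the free boundary

**Theorem 1.1.** *Let $\gamma\in(-2,2)$, assume (H1) and (H2), and let $v$ be a minimizer in $B_1$. Then $v$ is locally Lipschitz in $\overline D\cap B_1$, and $\Gamma'(v)$ is the disjoint union of a relatively open set $\mathrm{Reg}(v)$ and a set $\mathrm{Sing}(v)$ with the following properties.*

1. *Let $x_0\in\mathrm{Reg}(v)$ and $0<\alpha<\min\{\delta,\lambda(s,\beta(x_0))-1\}$. Near $x_0$, the set $\Gamma(v)$ is a $C^{1,\alpha}$ hypersurface with boundary $\Gamma'(v)$. Its unit normal $e$, pointing into $\{v>0\}$, satisfies Young's law $e\cdot N=\beta$ on $\Gamma'(v)$.*

2. *Suppose that $\gamma\le0$, or that $0<\gamma<1$ and*
$$\beta<\frac{2(1-\gamma)}{2-\gamma}\ \text{ on }\partial D,\qquad\text{with }\beta\ge0\text{ if }\gamma\ge\tfrac23.\tag{1.3}$$
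*Then $\mathrm{Sing}(v)$ is empty if $d=2$, locally finite if $d=3$, and of Hausdorff dimension at most $d-3$ in general.*

3. *There is $\gamma_0(\bar\beta)>0$ such that, if $|\gamma|\le\gamma_0$, then $\mathrm{Sing}(v)$ is empty if $d\le4$, locally finite if $d=5$, and of Hausdorff dimension at most $d-5$ in general.*

The case $\gamma=0$ is due to [FTV]. Condition (1.3) holds for an insulating wall, $\beta\equiv0$, for every $\gamma<1$. We do not claim that (1.3) or the dimension bounds are optimal. Some restriction is needed, however.

**Proposition 1.2.** *Let $\gamma>2/3$, let $D=\{x_d>0\}$, and let $\beta$ be a constant with $0<1-\beta\le(s^2-1)2^{-2-s}$. Then $v=x_d$ is a minimizer in every ball. Its free boundary is the whole wall.*

## 2. Main steps of the proof of Theorem 1.1 and further results

After a rigid motion and a rescaling around a point of the wall, we may assume that
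$$D=\{x_d>g(x')\},\qquad g(0)=|\nabla g(0)|=0,\qquad [\nabla g]_{C^{0,\delta}}+[\beta]_{C^{0,\delta}}\le\eta .$$
Rescaling by a factor $r$ multiplies $\eta$ by $r^\delta$. A constant is *universal* if it depends only on $d,\delta,\bar\beta$ and a compact subset of $(-1,\infty)$ containing $s$. We always take $\eta$ below a small universal constant. Our estimates include the case $D=\mathbb R^d$, in which the conditions on the wall are void.

### 2.1. Optimal growth

**Theorem 2.1.** *A minimizer $v$ in $B_1$ is Lipschitz in $\overline D\cap B_{1/2}$, and*
$$\int_{D\cap B_r(x_0)}v^s\le Cr^{d+s}\qquad\text{for }x_0\in\Gamma(v)\cap B_{1/2},\ r\le\tfrac18 .$$
*The constants are bounded in terms of universal quantities and either $\|u\|_{H^1}$ or $\sup v$.*

**Proposition 2.2.** *There is a universal $c>0$ with the following property. If $x_0\in\overline D$, $r\le1$, and $v$ is a minimizer in $B_r(x_0)$ with $v\le cr$, then $v=0$ near $x_0$.*

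### 2.2. Blow-up limits

A *blow-up* at $x_0\in\Gamma'(v)$ is a locally uniform limit of $v(x_0+r_kx)/r_k$ with $r_k\to0$. A *minimizing cone* is a non-zero one-homogeneous function on $\{x_d\ge0\}$ that is a minimizer in every ball, with constant $\beta$.

**Proposition 2.3.**

(a) *Let $v_k$ be locally uniformly bounded minimizers in $B_{R_k}$, with $R_k\to\infty$, $\eta_k\to0$ and $\beta_k(0)\to\beta$. Suppose that $s_k\equiv s$ or $s_k\to s=0$. Then a subsequence converges locally uniformly to a minimizer for the flat wall and the parameters $s,\beta$.*

(b) *Every blow-up at $x_0\in\Gamma'(v)$ is a minimizing cone with parameter $\beta(x_0)$.*

(c) *If a minimizing cone is independent of $x_1$, then it is a minimizing cone in dimension $d-1$.*

We let $\mathrm{Reg}(v)$ be the set of contact points at which some blow-up is a half-plane solution, and we put $\mathrm{Sing}(v)=\Gamma'(v)\setminus\mathrm{Reg}(v)$.

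**Theorem 2.4.** *Every minimizing cone is a half-plane solution in each of the following cases:*

(a) *$d=2$, and $\gamma,\beta$ are as in Theorem 1.1(2);*

(b) *$d\le4$ and $|\gamma|\le\gamma_0(\bar\beta)$.*

For $\gamma=0$ we use [FTV, Theorem 2.6], which states that the minimizing cones are half-plane solutions when $\gamma=0$, $|\beta|<1$ and $2\le d\le4$.

### 2.3. Epsilon-regularity

Let $x_0\in\Gamma(v)$. A unit vector $e$ is *admissible* at $x_0\in\partial D$ if $e\cdot N(x_0)=\beta(x_0)$. At interior points every unit vector is admissible. The *flatness* $\omega(x_0,r)$ is the least $\varepsilon$ such that, for some admissible $e$,
$$\big((x-x_0)\cdot e-\varepsilon r\big)^+\le v(x)\le\big((x-x_0)\cdot e+\varepsilon r\big)^+\quad\text{in }\overline D\cap B_r(x_0).$$

**Theorem 2.5.** *Let $\mathcal K\subset(-1,\infty)\times[-\bar\beta,\bar\beta]$ be compact, and let $0<\alpha<\min\{\delta,\min_{\mathcal K}\lambda-1\}$. There are $\varepsilon_0,C>0$ for which the following holds. Let $v$ be a minimizer in $B_1$ with $0\in\Gamma'(v)$ and $(s,\beta(x))\in\mathcal K$ on $\partial D\cap B_1$. Suppose that $\omega(0,1)+\eta\le\varepsilon\le\varepsilon_0$. Then*
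$$\omega(x_0,r)\le C\varepsilon r^\alpha\qquad\text{for }x_0\in\Gamma'(v)\cap B_{1/2},\ r\le\tfrac14,$$
*and the conclusion of Theorem 1.1(1) holds in a neighborhood of the origin.*

The proof follows the linearization method of De Silva [D], which was adapted to the interior Alt–Phillips problem in [DS1, DS2] and to a wedge, for $\gamma=0$, in [FTV]. As in [FTV], the limit satisfies one of two inequalities on the edge of the wedge. This condition matters especially for $s<0$, when the edge has positive weighted capacity. We obtain it, for all exponents at once, from a calibration (Lemma 4.1).

### 2.4. Proof of Theorem 1.1

Lipschitz continuity is Theorem 2.1. By Proposition 2.2, locally uniform convergence of minimizers to a half-plane solution forces their flatness to tend to zero. Hence Theorem 2.5 applies at a small scale around each regular point. This proves (1) and the openness of $\mathrm{Reg}(v)$.

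For the same reason, along a sequence as in Proposition 2.3(a), a limit of singular points is singular. This fact and Proposition 2.3 are the ingredients of Federer's dimension reduction [S, Appendix A], applied to the subset $\mathrm{Sing}(v)$ of the wall. Its conclusion is as follows. If all minimizing cones in dimensions less than $d^*$ are half-plane solutions, then $\mathrm{Sing}(v)$ is empty for $d<d^*$, locally finite for $d=d^*$, and of dimension at most $d-d^*$ otherwise.

Theorem 2.4 allows $d^*=3$ in (2) and $d^*=5$ in (3). It also excludes cones depending only on $x_d$, since its proof shows in Section 6.2 that they cannot be minimizing in the plane. ∎

## 3. Lipschitz continuity

Fix $x_0\in\overline D$ and write $D_r=D\cap B_r(x_0)$. These sets are uniformly star-shaped, so the Poincaré and trace inequalities hold on them with universal constants. Set
$$m(r)=\frac1{|D_r|}\int_{D_r}u,\qquad p(r)=r\Big(\frac1{|D_r|}\int_{D_r}|\nabla u|^2\Big)^{1/2},\qquad M(r)=\frac{m(r)+p(r)}{r^b}.$$
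Let $h\ge0$ be the harmonic function in $D_r$ with $h=u$ on $D\cap\partial B_r(x_0)$ and $\partial_Nh=0$ on the wall.

**Lemma 3.1.** *We have*
$$r^{-d-s}\int_{D_r}\big(|\nabla(u-h)|^2+v^s\big)\le C\big(1+M(r)^q\big).$$

*Proof.* We may take $r=1$ and $x_0=0$. Use the competitor $\tilde u=\max\{h,\phi\}$, where $\phi=(1-|x|)^b/b$.

Since $s>-1$, the function $\phi$ has finite energy, and $\int|\nabla\tilde u|^2\le\int|\nabla h|^2+C$. If $\gamma\le0$, the potential of $\tilde u$ is at most $(1-|x|)^s$. If $\gamma>0$, its integral is at most $C(1+M^\gamma)$, and $\gamma<q$. By the trace inequality, both wall terms are bounded by $C(1+M^q)$.

The claim follows from minimality and the identity $\int|\nabla u|^2-|\nabla h|^2=\int|\nabla(u-h)|^2$. ∎

**Proof of Theorem 2.1.** The dichotomy in Step 2 is modelled on [DS2].

*Step 1. Hölder continuity.* We have $2b-bq=1$ and $2b>1$. Lemma 3.1 and the gradient estimate for $h$ therefore give, for $\tau<1/2$ and $r\le1$,
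$$p(\tau r)\le C\tau\,p(r)+C_\tau r^{1/2}\big(1+m(r)+p(r)\big),\qquad m(\tau r)\le m(r)+C_\tau p(r).$$
Fix $\tau$ with $C\tau\le\tau^{3/4}$, and let $r_k=\tau^kr_0$. The numbers $a_k=1+m(r_k)+r_k^{-1/4}p(r_k)$ satisfy
$$a_{k+1}\le(1+Cr_k^{1/4})\,a_k,$$
so they are bounded. By Morrey's lemma,
$$\|u\|_{C^{0,1/4}(D\cap B_{3/4})}\le C\big(1+\|u\|_{H^1(D\cap B_1)}\big).\tag{3.1}$$
Thus $\{v>0\}$ is relatively open. By Schauder theory, $v$ solves (1.1) there and is $C^1$ up to the wall.

*Step 2. Decay.* We claim that, for a universal $M_0$,
$$v(x_0)\le r\ \text{ and }\ M(r)\ge M_0\quad\Longrightarrow\quad M(r/4)\le M(r)/2.\tag{3.2}$$
Rescale to $r=1$ and write $M=M(1)$. As $M\to\infty$, the function $(u-h)/M$ tends to zero in $H^1(D_1)$, because $q<2$. By (3.1), it also tends to zero uniformly in $D_{1/2}$. Hence $h(x_0)=o(M)$. The Harnack inequality gives $h+|\nabla h|=o(M)$ in $D_{1/4}$, so $M(1/4)=o(M)$. This proves (3.2).

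*Step 3. Conclusion.* We always have $M(r/4)\le CM(r)$. Together with (3.2), this bounds $M(r)$ for $v(x_0)\le r\le1/8$. Lemma 3.1 then gives the integral estimate.

If $v(x_0)>0$, rescale by $r=\min\{v(x_0),1/8\}$. By (3.1), the rescaled solution is bounded above and below on a ball of controlled size. Schauder estimates give $|\nabla v(x_0)|\le C$.

Finally, suppose that $v$ is bounded. Compare $u$ with $\min\{u,K((|x|-3/4)^+)^b\}$, where $K$ is so large that the minimum equals $u$ for $|x|\ge7/8$. This bounds the bulk energy in $D\cap B_{3/4}$ in terms of $\sup v$. A covering argument completes the proof. ∎

## 4. Comparison and non-degeneracy

For $\mu\in\mathbb R$, put $G(\xi)=\sqrt{1+2\mu\xi}$. We use it only where the radicand is positive. If $\ell$ is a smooth function with $|\nabla\ell|=1$ and $1+\mu\ell>0$, then
$$\varphi=\big(\ell+\tfrac\mu2\ell^2\big)^+\tag{4.1}$$
has locally finite energy, and $\nabla\varphi=G(\varphi)\nabla\ell$ in $\{\varphi>0\}$. Barriers built from distance functions are also used in [DS2].

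**Lemma 4.1.** *Let $v$ be a minimizer near the closure of a ball $U$. Let $Z$ be a Lipschitz vector field with $|Z|\le1$. Let $\varphi\ge0$ be a Lipschitz function of finite energy such that $|Z|=1$ and $\nabla\varphi=G(\varphi)Z$ in $\{\varphi>0\}$.*

*Suppose that $v\ge\varphi$ on $\overline D\cap\partial U$ and that, whenever $v(x)<\xi<\varphi(x)$,*
$$G(\xi)\operatorname{div}Z+(1+s)\mu>0\ \text{ a.e. in }D\cap U,\qquad G(\xi)\,Z\cdot N>\beta\ \text{ on }\partial D\cap U.\tag{4.2}$$
*Then $v\ge\varphi$ in $\overline D\cap U$. The same statement holds with all the inequalities in this paragraph reversed.*

*Proof.* Let $\Psi(0)=0$ and $\Psi'(\xi)=\xi^sG(\xi)$. Expanding $|\nabla v-G(v)Z|^2\ge0$ gives
$$v^s(|\nabla v|^2+1)\ge2\,\nabla\Psi(v)\cdot Z-2\mu v^{1+s}.$$
Equality holds with $\varphi$ in place of $v$. Let $\tilde v=\max\{v,\varphi\}$ in $U$. The function $\Psi(\tilde v)-\Psi(v)$ is continuous, lies in $W^{1,1}$, and vanishes on $\partial U$. Integrating by parts,
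$$\begin{aligned}J(v,U)-J(\tilde v,U)\ge{}&2\int_{D\cap U}\int_v^{\tilde v}\xi^s\big(G(\xi)\operatorname{div}Z+(1+s)\mu\big)\,d\xi\,dx\\&+2\int_{\partial D\cap U}\int_v^{\tilde v}\xi^s\big(G(\xi)Z\cdot N-\beta\big)\,d\xi\,d\mathcal H^{d-1}.\end{aligned}$$
The left side is non-positive by minimality, so $\tilde v=v$. For the reversed statement, use $\min\{v,\varphi\}$. ∎

**Proof of Proposition 2.2.** Take $r=1$ and set
$$R=\tfrac14,\qquad \kappa=\tfrac{1+\bar\beta}2,\qquad z=x_0+\kappa Re_d,\qquad \mu=-\frac{2d}{(1+s)R}.$$
In $U=B_{R+\sigma}(z)$, use (4.1) with $\ell=|x-z|-R$ for $|x-z|\ge R$, and set $\varphi=0$ in $B_R(z)$. Let
$$Z=\frac{x-z}{\max\{|x-z|,R\}} .$$
Then $\operatorname{div}Z\le d/R$, and on the wall
$$Z\cdot N\le-(\kappa-C\eta)\frac{R}{R+\sigma}.$$
For a small universal $\sigma$, the inequalities (4.2) are therefore reversed for all $\xi\le\sigma$, and $\varphi\ge\sigma/2$ on $\partial U$. If $v\le\sigma/2$, Lemma 4.1 gives $v=0$ in $\overline D\cap B_R(z)$. This ball contains $x_0$. ∎

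## 5. Blow-up sequences and their limits

In this section we flatten the wall by the map $x\mapsto(x',x_d-g(x'))$. The resulting functional has coefficients within $C\eta|x|^\delta$ of those of $J_0$, the functional with flat wall and constant parameter $\beta(0)$.

### 5.1. Compactness

**Proof of Proposition 2.3(a).** By Theorem 2.1, a subsequence converges locally uniformly to a Lipschitz function $v$, and $u_k\rightharpoonup u$ in $H^1_{\rm loc}$. The wall terms converge. By weak lower semicontinuity and Fatou's lemma,
$$J_0(v,B_R)\le\liminf J_k(v_k,B_R).$$

Suppose first that $s_k\equiv s$. Let $w$ be a competitor equal to $v$ outside a compact subset of $B_R$. By truncation we may assume that $w$ is bounded. Let $L-1$ be a Lipschitz constant of $v$ in $B_{R+1}$, and put
$$\phi=L(|x|-R)^+,\qquad w_k=\min\big\{\max\{v_k,w-\phi\},\,w+\phi\big\}.$$
Then $w_k=w$ in $B_R$. For fixed $\sigma>0$ and large $k$, we also have $w_k=v_k$ on $\partial B_{R+\sigma}$.

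In the shell $B_{R+\sigma}\setminus B_R$, the function $w_k$ agrees at each point with $v_k$ or with one of $w\pm\phi$. The latter are Lipschitz there, and monotone along rays with slope at least one. Their energy in the shell is thus at most $C\sigma^{\min\{1,1+s\}}$. Minimality of $v_k$ yields
$$J_k(v_k,B_R)\le J_k(w,B_R)+C\sigma^{\min\{1,1+s\}}.$$
Let $k\to\infty$ and then $\sigma\to0$.

If $s_k\to0$, we first replace $w$ by $(w-t)^+$ with $0<t\ll\sigma$. By Fubini's theorem, for almost every $t$,
$$\int_{B_R\cap\{w>t\}}(w-t)^{-1/2}(|\nabla w|^2+1)<\infty .$$
By dominated convergence, $J_k((w-t)^+,B_R)\to J_0((w-t)^+,B_R)$. The same gluing applies, and we let $t\to0$ before $\sigma\to0$. ∎

**Proof of Proposition 2.3(c).** Suppose that a bounded compactly supported modification $w$ lowers the energy in dimension $d-1$. With $\phi=(R-|x_1|)^+$, the function
$$\min\big\{\max\{w,v-\phi\},\,v+\phi\big\}\tag{5.1}$$
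equals $w$ for $|x_1|\le R-C$ and $v$ for $|x_1|\ge R$. The two transition layers cost an amount independent of $R$, since $s>-1$. The gain grows linearly in $R$, a contradiction. ∎

### 5.2. Monotonicity formula

**Proof of Proposition 2.3(b).** By Theorem 2.1, Proposition 2.2 and part (a), every blow-up is a non-zero minimizer. To prove homogeneity, we follow Weiss [W]. Let $x_0=0$ and write $S_r=\partial B_r\cap\{x_d>0\}$. Define
$$W(r)=\frac{J_0(v,B_r)}{r^{d+s}}-\frac1{b\,r^{d+s+1}}\int_{S_r}v^{2+s}.$$
This function is bounded by Theorem 2.1. Let $z_r$ be the one-homogeneous extension of $v|_{S_r}$. Direct differentiation gives, for almost every $r$,
$$W'(r)=\frac{d+s}{r^{d+s+1}}\big(J_0(z_r,B_r)-J_0(v,B_r)\big)+\frac1{r^{d+s}}\int_{S_r}\Big(\partial_ru-\frac{bu}r\Big)^2 .$$

Put $F(r)=\int_{B_r\cap\{x_d>0\}}v^s$, so that $F(r)\le Cr^{d+s}$. The functions $v$ and $z_r$ are uniformly Lipschitz, so minimality gives
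$$J_0(v,B_r)\le J_0(z_r,B_r)+Cr^\delta\big(r^{d+s}+rF'(r)\big).$$
The first term in $W'$ is therefore at least $-Cr^{\delta-1}-Cr^{\delta-d-s}F'(r)$. This is integrable at zero, as one sees by summing over dyadic intervals. Hence the second term in $W'$ is integrable at zero as well.

Rescaling and weak lower semicontinuity show that every blow-up satisfies $r\partial_ru=bu$. Thus the corresponding $v$ is one-homogeneous. ∎

## 6. Homogeneous minimizers in low dimension

### 6.1. One-dimensional competitors

Let $\sigma>-1$, and let $f>0$ be Lipschitz on $[0,\infty)$ with $f(t)=t$ for large $t$. Then
$$\int_0^\infty\big(f^\sigma(f'^2+1)-2t^\sigma\big)\,dt+\frac{2\beta f(0)^{1+\sigma}}{1+\sigma}=\int_0^\infty f^\sigma(f'-1)^2\,dt-\frac{2(1-\beta)f(0)^{1+\sigma}}{1+\sigma}.\tag{6.1}$$

**Lemma 6.1.** *If $-1<\sigma<2$ and $\beta<\min\{1,1-\sigma/2\}$, then (6.1) is negative for some such $f$.*

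*Proof.* For $\sigma\le1$, take
$$f=t+\Big(1-\frac{\log(1+t)}{\log R}\Big)^+$$
with $R$ large. Then $f(0)=1$ and $1/2\le f\le1+t$. The integral on the right of (6.1) is at most $2/\log R$.

For $1<\sigma<2$, take $f=\sqrt{1+t^2}$. The substitution $t=\sinh y$ turns that integral into
$$\int_0^\infty(\cosh y)^{\sigma-1}e^{-2y}\,dy .$$
This is convex in $\sigma$, and it agrees with the concave function $\sigma/(1+\sigma)$ at $\sigma=1$ and $\sigma=2$. It is therefore at most $\sigma/(1+\sigma)<2(1-\beta)/(1+\sigma)$. Cutting off $f-t$ between $R$ and $2R$ costs $O(R^{\sigma-3})$. ∎

**Proof of Proposition 1.2.** Here $s>1$. Discarding tangential derivatives, it suffices to show that the right side of (6.1), with $\sigma=s$, is non-negative for the restriction $f\ge0$ of a competitor to almost every vertical line. We may assume that $a=f(0)>0$.

Until $f-t$ first reaches $a/2$, we have $f\ge t+a/2$. The Cauchy–Schwarz inequality on this interval gives
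$$\frac{a^2}{4}\le\int f^s(f'-1)^2\,dt\,\cdot\int_0^\infty\Big(t+\frac a2\Big)^{-s}dt .$$
So $\int f^s(f'-1)^2\ge(s-1)(a/2)^{1+s}$. By assumption, this is at least $2(1-\beta)a^{1+s}/(1+s)$. ∎

### 6.2. Proof of Theorem 2.4(a)

By [FTV] we may assume $s\ne0$. The hypotheses read
$$s<2,\qquad \beta<1-s/2,\qquad\text{and }\beta\ge0\text{ if }s\ge1 .$$
Write $v=rh(\vartheta)$ with $\vartheta\in[0,\pi]$, and put $a=\sqrt{1-\beta^2}$. On each component $I$ of $\{h>0\}$, equation (1.1) has a first integral:
$$h^s(1-h^2-h'^2)=K,\qquad h''+h=\frac{sK}2\,h^{-1-s}.\tag{6.2}$$

*Step 1. The function $h$ has a zero.* Suppose instead that $h>0$ on $[0,\pi]$. Since
$$\int_0^\pi(h''+h)\sin\vartheta\,d\vartheta=h(0)+h(\pi)>0,$$
we have $sK>0$ and $h''+h>0$.

Let $s<0$. Then $K<0$, so $|\nabla v|>1$. The wall condition gives $h(0)>a$ and $h(\pi)>a$. The function $v$ is convex, and strictly so across rays. Its supporting planes at $\pm e_1$ show that
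$$v>(ax_1+\beta x_2)^+\quad\text{on the unit half-circle.}$$
Use (4.1) with $\ell=x\cdot e'+\mu$, where $e'$ is a unit vector near $(a,\beta)$ with $e'\cdot e_2>\beta$. For small $\mu>0$, (4.2) holds in $B_1$ and $\varphi\le v$ on the half-circle. Lemma 4.1 gives $v(0)>0$, a contradiction.

Let $s>0$. Then $K>0$, so $h<1$ and $\arcsin h$ is $1$-Lipschitz. With $\vartheta_0=\arcsin h(0)$,
$$\int_0^{\pi/2}h^{-2}\ge\cot\vartheta_0+\vartheta_0\ge\frac1{h(0)},$$
and similarly at $\pi$. For $\zeta\in C_c^\infty(0,\infty)$, half the second variation of the energy along $u+t\zeta(r)$ equals
$$\pi\int_0^\infty r\zeta'^2\,dr+\frac s2\left[\beta\Big(\frac1{h(0)}+\frac1{h(\pi)}\Big)-\Big(1-\frac s2\Big)\int_0^\pi h^{-2}\right]\int_0^\infty\frac{\zeta^2}r\,dr .$$
The bracket is negative because $\beta<1-s/2$ and $s<2$. Taking $\zeta=\chi(\log r/R)$ with $\chi\in C_c^\infty(\mathbb R)$ and $R$ large makes the whole expression negative, a contradiction.

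*Step 2. If $I$ has an endpoint $\vartheta_0\in(0,\pi)$, then $K=0$.* Let $v_I$ equal $v$ in the sector over $I$ and zero elsewhere. Then $v_I$ is a minimizer in small balls centered on the ray $\vartheta=\vartheta_0$. Indeed, a competitor $w$ for $v_I$ gives the competitor $\max\{w,v-v_I\}$ for $v$, whose energy is at most the sum of the two energies.

By inner variations, the integrable tensor
$$T=v_I^s\big(2\nabla v_I\otimes\nabla v_I-(|\nabla v_I|^2+1)\,\mathrm{Id}\big)$$
is divergence free in these balls. It vanishes outside the sector. Inside, as $\vartheta\to\vartheta_0$,
$$Te_\vartheta=r^sh^s\big(2hh'\,e_r+(h'^2-h^2-1)\,e_\vartheta\big)\longrightarrow-Kr^se_\vartheta .$$
Hence $K=0$, and $h=|\sin(\vartheta-\vartheta_0)|$ on $I$. The other end of $I$ must then lie on the wall, with $h>0$ there. By the wall condition, $v_I$ is a half-plane solution.

*Step 3. No component ends at a zero of $h$ on the wall.* Suppose that $I$ starts at $0$ and $h(0)=0$. By (6.2), $h'(0^+)=1$. This is immediate for $s<0$, while for $s>0$ the Lipschitz bound forces $K=0$. The blow-up of $v$ at $e_1$ is then $x_2$. By Lemma 6.1 with $\sigma=s$ and Proposition 2.3(c), this function is not a minimizer.

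*Step 4. Two components are impossible.* By Steps 1–3, $v$ is a half-plane solution or a sum of two with disjoint positivity sets. In the second case, $\beta\le0$ and $v=(a|x_1|+\beta x_2)^+$.

If $\beta<0$, then $s<1$. Consider the competitor $(af(|x_1|)+\beta x_2)^+$. Integrating in $x_2$ and adding the wall term, its energy per unit length in $x_1$ is
$$\frac{a^{3+s}}{|\beta|(1+s)}\,f^{1+s}(f'^2+1).$$
Lemma 6.1, with $\sigma=1+s$ and parameter $0$, gives an $f$ that lowers the energy.

If $\beta=0$, take $f$ from Lemma 6.1 with $\sigma=s$. Glue $f(|x_1|)$ to $|x_1|$ as in (5.1), with $\phi=(R-x_2)^+$. For large $R$ this lowers the energy. ∎

### 6.3. Proof of Theorem 2.4(b)

Suppose that $v_k$ are minimizing cones in dimension $d\le4$, none of them a half-plane solution, with $s_k\to0$ and $\beta_k\to\beta$. For a cone, $M(r)$ is constant at the vertex, so (3.2) gives $M\le M_0$. The $v_k$ are therefore uniformly Lipschitz.

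By Propositions 2.2 and 2.3(a), a subsequence converges to a minimizing cone with $s=0$. By [FTV], this cone is a half-plane solution. Theorem 2.5, with $\mathcal K=[-\frac12,\frac12]\times[-\bar\beta,\bar\beta]$, then applies to $v_k$ for large $k$. It gives $\omega(0,r)\to0$ as $r\to0$. Since $\omega(0,r)$ is constant by homogeneity, $v_k$ is a half-plane solution, a contradiction. ∎

## 7. Regularity of $\mathrm{Reg}(v)$

### 7.1. The linearized problem

Fix a unit vector $e$ with $e\cdot e_d=\beta$. Put $t=x\cdot e$ and $x_T=x-te$, and let
$$\Sigma=\{t\ge0,\ x_d\ge0\},\qquad L=\Delta+\frac st\,\partial_t .$$
Let $\tau$ be the unit vector with $e_d=\beta e+\sqrt{1-\beta^2}\,\tau$. Write $x\cdot\tau=\rho\cos\vartheta$ and $t=\rho\sin\vartheta$, and let $x''$ denote the remaining coordinates. Then $\Sigma=\{0\le\vartheta\le\theta\}$, and its *edge* is $\{\rho=0\}$. When there is no wall, we take $\Sigma=\{t\ge0\}$ and any unit vector $\tau\perp e$.

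Let $\mathcal P$ be the class of polynomials
$$P=Q(x_T)+\tfrac m2t^2,\qquad \deg Q\le2 .$$
For these, $LP=\Delta Q+(1+s)m$ is constant.

A *solution pair* consists of locally bounded functions $w_*\le w^*$ on $\Sigma$, lower and upper semicontinuous respectively, with the following properties.

- (S1) In $\{t>0\}$ they agree with a classical solution $w$ of $Lw=0$, with $\partial_dw=0$ on the wall.
- (S2) Let $P\in\mathcal P$ and $x_0\in\Sigma$. Suppose that $LP>0$, and that $\partial_dP(x_0)>0$ if $x_0$ is on the wall. Then $w_*-P$ has no local minimum at $x_0$. With both inequalities reversed, $w^*-P$ has no local maximum at $x_0$.

At points with $t>0$, (S2) follows from (S1).

**Lemma 7.1.** *We have $\lambda(s,\beta)>1$.*

*Proof.* The eigenfunctions of (1.2) are the Frobenius solutions that are regular at $0$. Let $\Phi$ be one with $\Lambda>0$, and put $F=\sin^s\!\vartheta\,\Phi'$. Choose the sign so that $F>0$ up to its first positive zero $\vartheta_0\le\theta<\pi$. Since $F'=-\Lambda\sin^s\!\vartheta\,\Phi$, uniqueness for the ODE gives $\Phi(\vartheta_0)>0$. Moreover,
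$$\Big(F\cos\vartheta+\frac{\Lambda}{1+s}\,\Phi\sin^{1+s}\!\vartheta\Big)'=\Big(\frac{\Lambda}{1+s}-1\Big)F\sin\vartheta .$$
Integrating over $(0,\vartheta_0)$ gives $\Lambda>1+s$, that is, $\lambda>1$. ∎

**Lemma 7.2.** *Every solution pair satisfies $w_*=w^*$.*

*Proof.* It suffices to prove that $\sup w^*-\inf w_*$ decays geometrically on small balls centered at a point of $\{t=0\}$. After translating and rescaling, this point is the origin, and either it lies on the edge or $B_1$ does not meet the wall. Normalize so that $0\le w_*\le w^*\le1$ in $\Sigma\cap B_1$. Replacing $w$ by $1-w$ if necessary, we may assume that $w\ge1/2$ at a fixed interior point.

Choose $A$ with $A(1+s)>16(d-1)$, and consider
$$P=1+x\cdot\tau-16|x_T|^2+At^2\quad\text{in }\ \Sigma\cap\{|x_T|\le\tfrac12,\ t\le\kappa\}.$$
Then $LP>0$. On the wall, $|x\cdot\tau|\le Ct$, so
$$\partial_dP=\sqrt{1-\beta^2}+O(\kappa)>0$$
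for small $\kappa$. For small $\kappa$ we also have $P\le3$, and $P<0$ where $|x_T|=1/2$.

The Harnack inequality, valid up to the wall in $\{t>0\}$, gives $w\ge c>0$ on the face $t=\kappa$. By (S2), $w_*\ge cP/3$ in the whole region. Hence $w_*\ge c/6$ in a fixed neighborhood of the origin. ∎

From now on we denote the common continuous function by $w$.

**Lemma 7.3.** *Let $a>-1$ and $L_a=\Delta_y+\partial_t^2+\frac at\partial_t$. Let $f(y,t)$ be continuous on a closed half-ball in $\{t\ge0\}$, with $L_af=0$ in the open half-ball. Suppose that, at interior points of the flat face, $f$ cannot be touched from below by a quadratic polynomial $P=Q(y)+\frac m2t^2$ with $L_aP>0$, nor from above by one with $L_aP<0$. Then:*

(a) *$f$ is locally a weak solution for the weight $t^a$, with the natural condition on the flat face;*

(b) *if the hypotheses hold on all half-balls and $|f|\le C(1+|x|)^{1+\alpha}$ with $\alpha<1$, then $f$ is an affine function of $y$.*

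*Proof.* Take the unit half-ball, and consider polynomials in $(y,t^2)$. The map $p\mapsto L_a((1-|x|^2)p)$ preserves those of degree at most $j$. It is injective by integration by parts, hence bijective. So every such polynomial agrees on the half-sphere with a polynomial solution of $L_aP=0$. By the Stone–Weierstrass theorem, the polynomial solutions are dense among continuous functions on the half-sphere.

If $P$ is such a solution, then $f-P-\epsilon|x|^2$ has no local minimum off the half-sphere. On the flat face this follows from the hypothesis, by replacing $P$ with its second-order Taylor polynomial and using half of the term $\epsilon|x|^2$ to absorb the remainder. The same holds for maxima of $f-P+\epsilon|x|^2$. Consequently, $f$ is a uniform limit of polynomial solutions on the half-ball. Caccioppoli's inequality gives (a).

By Green's formula, homogeneous polynomial solutions of different degrees are orthogonal in $L^2(t^a)$ on half-balls. Applying this to the approximations in $B_R$, we find that the averaged $L^2(t^a)$ distance in $B_r$ from $f$ to the affine functions of $y$ is at most $C(r/R)^2R^{1+\alpha}$. Letting $R\to\infty$ proves (b). ∎

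**Proposition 7.4** (Liouville theorem). *Let $0<\alpha<\min\{1,\lambda-1\}$, and suppose that $|w|\le C(1+|x|)^{1+\alpha}$ in $\Sigma$. Then $w$ is an affine function of $x''$. If there is no wall, $w$ is an affine function of $x_T$.*

*Proof.* Without a wall, this is Lemma 7.3(b). With a wall, (S1) and Lemma 7.3(a) show that $w$ is a weak solution for the weight $t^s$ away from the edge, with natural boundary conditions on both faces.

*Step 1. The function $w$ does not depend on $\vartheta$.* The eigenfunctions $\Phi_j$, $j\ge0$, of (1.2) form a basis of $L^2(\sin^s\!\vartheta\,d\vartheta)$, with $\Phi_0$ constant. Testing the equation with $\zeta(x'',\rho)\Phi_j(\vartheta)$ shows that
$$w_j=\int_0^\theta w\,\Phi_j\sin^s\!\vartheta\,d\vartheta$$
solves
$$\Big(\Delta_{x''}+\partial_\rho^2+\frac{1+s}\rho\,\partial_\rho-\frac{\Lambda_j}{\rho^2}\Big)w_j=0\quad\text{for }\rho>0 .$$

Let $j\ge1$. Then $w_j=0$ at $\rho=0$, because $w$ is continuous. Fix $\sigma$ with $1+\alpha<\sigma<\min\{\lambda,2\}$. The operator sends $\rho^\sigma$ to at most
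$$-\big(\Lambda-\sigma(\sigma+s)\big)\rho^{\sigma-2}<0,$$
and it sends $|x|^\sigma$ to at most $C|x|^{\sigma-2}\le C\rho^{\sigma-2}$. So $\rho^\sigma+\kappa|x|^\sigma$ is a strict supersolution for small $\kappa>0$. It grows faster than $w_j$, and the maximum principle gives $w_j=0$.

*Step 2. The edge.* We now have $w=f(x'',\rho)$, with $L_{1+s}f=0$ for $\rho>0$. Suppose that $P=Q(x'')+\frac m2\rho^2$, with $L_{1+s}P>0$, touches $f$ from below at a point $x_0$ of the edge. For $0<\epsilon'\ll\epsilon\ll1$, let
$$\tilde P=P-\epsilon|x-x_0|^2+\epsilon'\,x\cdot\tau\in\mathcal P .$$
Then $L\tilde P>0$, and $\partial_d\tilde P=\epsilon'\sqrt{1-\beta^2}>0$ on the whole wall. But $w-\tilde P$ has a local minimum near $x_0$, contradicting (S2).

Touching from above is excluded in the same way. Lemma 7.3(b), with $a=1+s$, completes the proof. ∎

### 7.2. Improvement of flatness

We assume flatness at all larger scales, as in [CRS], and we use the half-relaxed limits of [BP].

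**Lemma 7.5.** *Let $\mathcal K$ and $\alpha$ be as in Theorem 2.5. There is an integer $k_0$ with the following property. Let $v$ be a minimizer in $B_1$ with $0\in\Gamma(v)$. Suppose either that $B_1\subset D$, or that $0\in\partial D$ and $\eta\le\bar\varepsilon$. If $\bar\varepsilon\le1$, $k\ge k_0$ and*
$$\omega(0,2^{-j})\le\bar\varepsilon\,2^{-j\alpha}\qquad\text{for }j=0,\dots,k,$$
*then the same inequality holds for $j=k+1$.*

*Proof.* Suppose that the lemma fails along a sequence with $k\to\infty$. Rescale by $2^{-k}$, call the rescaled minimizers $v_k$, and put $\varepsilon_k=\bar\varepsilon2^{-k\alpha}\to0$. Let $e_k$ be a direction realizing the flatness of $v_k$ in $B_1$. We may assume that $s_k\to s$ and $e_k\to e$.

Since $\alpha<\delta$, the rescaled data satisfy, locally in $C^{0,\delta}$,
$$N_k=e_d+o(\varepsilon_k),\qquad \beta_k=e_k\cdot e_d+o(\varepsilon_k).\tag{7.1}$$
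The directions at radii $2^j$ and $2^{j+1}$ differ by at most $C\varepsilon_k2^{j\alpha}$. Summing, we get, for $1\le R\le2^k$,
$$(x\cdot e_k-C\varepsilon_kR^{1+\alpha})^+\le v_k\le(x\cdot e_k+C\varepsilon_kR^{1+\alpha})^+\quad\text{in }\overline{D_k}\cap B_R.\tag{7.2}$$

Let $w_k=(v_k-x\cdot e_k)/\varepsilon_k$. For $x\in\Sigma$, define

- $w_*(x)$ as the least limit of $w_k(x_k)$ along subsequences with $x_k\to x$ and $x_k\in\overline{D_k}$;
- $w^*(x)$ as the greatest such limit with $x_k\in\overline{\{v_k>0\}}$.

By (7.2), both functions are bounded by $C(1+|x|)^{1+\alpha}$. Also, $w_*\le w^*$ and $w_*(0)\le0\le w^*(0)$. We show that they form a solution pair.

*Step 1. Property (S1).* In $\{v_k>0\}$, equation (1.1) reads
$$\Delta w_k+\frac{s_k}{2v_k}(\nabla v_k+e_k)\cdot\nabla w_k=0,\qquad \partial_{N_k}w_k=\frac{\beta_k-e_k\cdot N_k}{\varepsilon_k}.$$
By Theorem 2.1, the drift is bounded on compact subsets of $\{t>0\}$. By (7.1), the Neumann data tend to zero. A subsequence of $w_k$ therefore converges in $C^1_{\rm loc}$ there, up to the wall, and the limit satisfies (S1). We define $w_*$ and $w^*$ along this subsequence.

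*Step 2. Property (S2).* Let $P=Q+\frac m2t^2$ be as in (S2), and suppose that $w_*-P$ has a local minimum at $x_0\in\{t=0\}$. Subtracting a small multiple of $|x-x_0|^2$ from $P$ and adding a constant, we may assume that the minimum is strict and equal to zero.

Choose a small ball $U$ centered at $x_0$ such that $\partial_dP>0$ on the part of the wall in $\overline U$. Choose $\kappa>0$ with $w_*\ge P+2\kappa$ on $\Sigma\cap\partial U$.

Let $\ell_k$ be the signed distance to the graph
$$\big\{x\cdot e_k+\varepsilon_k\big(Q(x-(x\cdot e_k)e_k)+\kappa\big)=0\big\},$$
where $Q$ is extended to be constant in the direction $e$. Then
$$\ell_k=x\cdot e_k+\varepsilon_k(Q+\kappa)+o(\varepsilon_k)\quad\text{in }C^2(\overline U).$$
Let $\varphi_k$ be given by (4.1) with $\ell=\ell_k$ and $\mu=\varepsilon_km$, and put $Z=\nabla\ell_k$. We have
$$\varphi_k=\big(x\cdot e_k+\varepsilon_k(P+\kappa)+o(\varepsilon_k)\big)^+ .$$
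By the definition of $w_*$, it follows that $v_k\ge\varphi_k$ on $\overline{D_k}\cap\partial U$ for large $k$.

If $\xi$ lies strictly between $v_k(x)$ and $\varphi_k(x)$, then $\xi=x\cdot e_k+O(\varepsilon_k)$ by (7.2). Using (7.1), we obtain
$$G(\xi)\operatorname{div}Z+(1+s_k)\mu=\varepsilon_kLP+o(\varepsilon_k),$$
$$G(\xi)\,Z\cdot N_k-\beta_k=\varepsilon_k\,\partial_dP+o(\varepsilon_k).$$
Both quantities are positive, so Lemma 4.1 gives $v_k\ge\varphi_k$ in $U$. Hence $w_*(x_0)\ge P(x_0)+\kappa$, a contradiction.

For $w^*$, use $P-\kappa$ and the reversed form of Lemma 4.1. The inequality $v_k\le\varphi_k$ on $\partial U$ needs checking only where $v_k>0$, and there it follows from the definition of $w^*$.

*Step 3. Conclusion.* By Lemma 7.2 and Proposition 7.4, $w_*=w^*=\nu\cdot x$ for some vector $\nu\perp e$. If there is a wall, then also $\nu\perp e_d$. In either case there are admissible unit vectors
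$$e_k'=e_k+\varepsilon_k\nu+o(\varepsilon_k).$$
The definitions of $w_*$ and $w^*$, together with (7.2), give
$$(x\cdot e_k'-o(\varepsilon_k))^+\le v_k\le(x\cdot e_k'+o(\varepsilon_k))^+\quad\text{in }\overline{D_k}\cap B_{1/2}.$$
This contradicts the failure of the lemma. ∎

### 7.3. Proof of Theorem 2.5

If $\omega(0,1)+\eta\le\varepsilon\le4^{-k_0}$, the hypothesis of Lemma 7.5 holds for $k=k_0$ with $\bar\varepsilon=4^{k_0}\varepsilon$. By induction it holds for all $k$. The directions at dyadic scales then form a Cauchy sequence.

After decreasing $\varepsilon_0$, this argument applies at every $x_0\in\Gamma'(v)\cap B_{1/2}$. We obtain an admissible direction $e(x_0)$ such that, for $r\le1/4$,
$$\big((x-x_0)\cdot e(x_0)-C\varepsilon r^{1+\alpha}\big)^+\le v\le\big((x-x_0)\cdot e(x_0)+C\varepsilon r^{1+\alpha}\big)^+\quad\text{in }\overline D\cap B_r(x_0).\tag{7.3}$$

Next let $y\in\Gamma(v)\cap D\cap B_{1/8}$. Let $x_0$ be a nearest contact point and put $r=|y-x_0|$. We claim that $\operatorname{dist}(y,\partial D)\ge cr$ for a small constant $c$.

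Otherwise, by (7.3), the point of the wall below $y$ is within $C(c+\varepsilon)r$ of the plane $\{(x-x_0)\cdot e(x_0)=0\}$. This plane is uniformly transversal to the wall. Moving along the wall by $C'(c+\varepsilon)r$ to either side, we reach a point where $v>0$ and a point where $v=0$. Between them lies a contact point within $r/2$ of $y$, a contradiction.

Thus $B_{cr}(y)\subset D$ and $\omega(y,cr)\le C\varepsilon r^\alpha$. The interior case of Lemma 7.5 gives (7.3) at $y$ for radii up to $cr$, with $|e(y)-e(x_0)|\le C\varepsilon r^\alpha$. For larger radii it follows from the estimate at $x_0$.

So (7.3) holds at all free boundary points near the origin. For any two of them,
$$|e(y)-e(y')|\le C\varepsilon|y-y'|^\alpha,\qquad|(y'-y)\cdot e(y)|\le C\varepsilon|y-y'|^{1+\alpha}.$$
Whitney's extension theorem gives a function $F\in C^{1,\alpha}$ with $F=0$ and $\nabla F=e$ on $\Gamma(v)$ near the origin.

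It remains to compare the signs of $F$ and $v$. Let $x\in\overline D\setminus\Gamma(v)$ be close to the origin. Let $y$ be a nearest free boundary point, and put $r=|x-y|$. The two segments of length $r/2$ starting at $x$ in the directions $e_d\pm e(y)$ lie in $\overline D$ and miss $\Gamma(v)$. Applying (7.3) at their endpoints, we find that
$$(x-y)\cdot e(y)\ge cr\ \text{ if }v(x)>0,\qquad (x-y)\cdot e(y)\le-cr\ \text{ if }v(x)=0 .$$
Thus $F(x)>0$ in the first case and $F(x)<0$ in the second.

Near the origin we conclude that
$$\{v>0\}=\overline D\cap\{F>0\},\qquad\Gamma(v)=\overline D\cap\{F=0\}.$$
On the contact set, $|\nabla F|=1$ and $\nabla F\cdot N=\beta\in(-1,1)$. The hypersurface $\{F=0\}$ is therefore transversal to the wall and satisfies Young's law. ∎
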